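\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\limn}{\lim_{n\to\infty}}

\begin{document}

\title[Homology gradients of subdirect products]{Homology gradients of subdirect products and residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homology gradient, subdirect products, residually free groups}

\begin{abstract}
Bridson and Kochloukova proved that if a subdirect product of more than $m$ suitable free-by-nilpotent groups virtually surjects to $m$-tuples of factors, then along some chain of finite-index normal subgroups its Betti numbers in degrees at most $m$ grow sublinearly. We give a short proof, using one spectral sequence and dimension shifting. It removes their slowness hypothesis and gives a rate of convergence.

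A second short argument recovers their calculation of the homology gradients of residually free groups of type $\FP_m$, and shows that it is valid over every field for every exhausting normal chain.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the rate at which Betti numbers grow as one descends through the finite-index subgroups of a group $G$. An \emph{exhausting normal chain} in $G$ is a descending sequence $(B_n)$ of normal subgroups of finite index with trivial intersection. Given a field $K$, one asks for the limit of $\dim H_j(B_n,K)/[G:B_n]$. If $K$ has characteristic zero and $G$ has a classifying space with finite $(j+1)$-skeleton, L\"uck \cite{Lu} identified it as the $j$-th $\ell_2$ Betti number of $G$. In positive characteristic his argument is not available.

Bridson and Kochloukova calculated these limits for residually free groups, along a well-chosen chain \cite[Theorem E]{BK}. Their calculation rests on a theorem about subdirect products \cite[Theorem F]{BK}, which is the core of their paper and whose proof fills about half of it. We shall give short proofs of both theorems, in stronger forms. (Their separate homotopical results, on rank, deficiency and volume gradients, are not considered here.)

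\begin{thmA}[Residually Free Groups]\label{t:rf}
Let $G$ be a residually free group of type $\FP_m$, where $m\ge1$, and let $\rho$ be the greatest number of factors in a direct product of non-abelian free groups contained in $G$. Let $K$ be any field and $(B_n)$ any exhausting normal chain in $G$.
\begin{enumerate}
\item If $G$ is not of type $\FP_\infty$, then $\dim H_j(B_n,K)/[G:B_n]\to0$ for $0\le j\le m$.
\item If $G$ is of type $\FP_\infty$, then for all $j\ge0$,
$$
\limn\frac{\dim H_j(B_n,K)}{[G:B_n]}=
\begin{cases}(-1)^\rho\chi(G)&\text{if } j=\rho,\\ 0&\text{if } j\ne\rho.\end{cases}
$$
\end{enumerate}
\end{thmA}

Whether the limits exist for an arbitrary chain in positive characteristic was left open in \cite{BK}. The case of limit groups is \cite[Corollary B]{BK}; we recover it rather than assume it.

\begin{thmA}[Subdirect Products]\label{t:main}
Let $G_1,\dots,G_k$ be groups with finite classifying spaces, and let $F_i\triangleleft G_i$ be non-trivial free subgroups with $G_i/F_i$ polycyclic. Let $m<k$, and let
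$$F_1\times\dots\times F_k\ \le\ G\ \le\ G_1\times\dots\times G_k$$
be a group whose image in each product of $m$ of the factors has finite index. There is a constant $C$ such that, for all fields $K$ and all normal subgroups $A_i\triangleleft G_i$ of finite index, the group $B=G\cap(A_1\times\dots\times A_k)$ satisfies
\begin{equation}\label{e:main}
\frac{\dim H_j(B,K)}{[G:B]}\le\frac{C}{\min_i\,[F_i:F_i\cap A_i]}\qquad(0\le j\le m).
\end{equation}
In particular, if the $G_i$ are residually finite, then $G$ has an exhausting normal chain $(B_n)$ such that $\dim H_j(B_n,K)/[G:B_n]\to0$ for all $K$ and $0\le j\le m$.
\end{thmA}

The last sentence contains \cite[Theorem F]{BK}, where it is assumed in addition that $G$ projects onto each $G_i$, that $G_i/F_i$ is torsion-free nilpotent, and that $G_i$ is ``$K$-slow above dimension $1$''. The condition $F_i\neq1$ is tacit in \cite{BK}: it is used in the proof, and the statement is false without it (Remark \ref{r:trivial}).

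Our proof of Theorem \ref{t:main} shares its starting point with that of \cite{BK}, namely the spectral sequence and K\"unneth formula for $N=F_1\times\dots\times F_k$. There the spectral sequence is applied to each $B_n$. The quotients $B_n/(B_n\cap N)$ and their projections then vary with $n$, and controlling them takes a specially constructed chain and several further layers of spectral sequences. We keep the group fixed and put all of the variation into the coefficients, which we choose to be a tensor product over the factors. Each $H_1(F_i,-)$ that appears can then be traded for free modules and $H_0(F_i,-)$, and what remains is a count of dimensions.

Theorem \ref{t:rf} is proved independently, by computing homology with coefficients in a module on which $1-g$ is invertible for all $g\ne1$. Coefficients of this kind are familiar from $\ell_2$ homology, and division rings are used in a similar way for homology growth by Fisher, Hughes and Leary \cite{FHL}. Our module is a variant of the rank ultraproducts of \cite{ES} and \cite{AP}. The vanishing argument for direct products is a standard one; compare \cite{BFS} for $\ell_2$ cohomology and \cite[Section 3]{Ku} for Novikov homology. The induction over actions on trees follows the treatment of limit groups in \cite{BK}.

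Among related results, Kochloukova and Lopez de Gamiz Zearra \cite{KL} extended \cite[Theorem E]{BK} to residually Droms right-angled Artin groups, using the results of \cite{BK}. Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} obtain vanishing of homology growth from cocompact actions with suitable stabilisers. Cohen and Shusterman \cite{CS} recently proved the Virtual Surjection Conjecture, and Kuckuck \cite{Ku} gave a second proof. Our proofs use none of this work, and no result of \cite{BK}. For standard facts about the homology of groups we refer to \cite{Br}.

\section{Background on Limit Groups and Residually Free Groups}\label{s:limit}

The material in this section is needed only for Theorem \ref{t:rf}. A group is \emph{residually free} if each non-trivial element survives in some homomorphism to a free group. Such groups are torsion-free and residually finite. A \emph{limit group} is a finitely generated group in which any finite set of non-trivial elements survives in a single homomorphism to a free group. We quote three structure theorems.

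\begin{theorem}[{\cite[Corollary 19]{BMR}}]\label{t:bmr}
Every finitely generated residually free group embeds in a direct product of finitely many limit groups.
\end{theorem}

\begin{theorem}[\cite{KM}; see also \cite{Se}]\label{t:km}
A limit group has a finite classifying space. It embeds in a group obtained from a free group by finitely many operations of the form $E\mapsto E*_C(C\times\Z)$, with $C\le E$ abelian.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{BHMS}}]\label{t:bhms}
A subgroup of type $\FP_k$ in a direct product of $k$ limit groups is virtually a direct product of finitely many limit groups. In particular it is of type $\FP_\infty$.
\end{theorem}

Say that abelian groups have \emph{height} $0$, and that a group has height at most $h+1$ if it acts on a tree, without inversions, with abelian edge stabilisers and with vertex stabilisers of height at most $h$. Height does not increase on passing to subgroups, so Theorem \ref{t:km} shows that limit groups have finite height.

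The next lemma is well known.

\begin{lemma}\label{l:embed}
A finitely generated residually free group $G$ embeds in a product of limit groups $\Lambda_1\times\dots\times\Lambda_k$ so that each $N_i=G\cap\Lambda_i$ is non-trivial, and either $G$ has non-trivial centre or $k=\rho$.
\end{lemma}

\begin{proof}
Take an embedding with $k$ minimal, and replace each factor by the projection of $G$ to it. Then $N_i$ is normal in $\Lambda_i$, and it is non-trivial by minimality. If some $\Lambda_i$ is abelian then $N_i$ is central, so suppose that none is.

Choose a homomorphism $\phi$ from $\Lambda_i$ onto a free group in which some commutator and some element of $N_i$ survive. Then $\phi(N_i)$ is a non-trivial normal subgroup of a non-abelian free group. It is therefore non-abelian and free, and it lifts to $N_i$. Thus $\rho\ge k$.

Conversely, given a product of $\rho$ non-abelian free groups in $G$, each of them has non-abelian image in some $\Lambda_i$. No $\Lambda_i$ serves for two of them, because a non-abelian subgroup of a limit group has trivial centraliser, as one sees by mapping to a free group. Thus $\rho\le k$.
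\end{proof}

\section{The Proof of Theorem \ref{t:main}}\label{s:main}

We write
$$\G=\prod_iG_i,\qquad N=\prod_iF_i,\qquad Q_i=G_i/F_i,\qquad Q=G/N\le\prod_iQ_i.$$
These groups are fixed, and a \emph{constant} is a number that does not depend on the $A_i$ or on $K$. We also write
$$A=\prod_iA_i,\qquad d_i=[G_i:A_i],\qquad d=\prod_id_i,\qquad e=\min_i\,[F_i:F_i\cap A_i].$$
Tensor products in this section are over $K$ and carry the diagonal action.

\subsection{A change of coefficients}
Let $V_i=K[G_i/A_i]$ and $V=V_1\otimes\dots\otimes V_k=K[\G/A]$. Since $A$ is normal, every point of $\G/A$ has stabiliser $B$ in $G$. So as a $KG$-module, $V$ is a sum of $d/[G:B]$ copies of $K[G/B]$. Shapiro's lemma and the Lyndon--Hochschild--Serre (LHS) spectral sequence for $N\triangleleft G$ give
\begin{equation}\label{e:lhs}
\frac{\dim H_j(B,K)}{[G:B]}=\frac{\dim H_j(G,V)}{d}\le\frac1d\sum_{p+q=j}\dim H_p(Q,H_q(N,V)).
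\end{equation}

\begin{definition}
A $KQ$-module $Y$, depending on the $A_i$ and $K$, is \emph{small} if for every $p\ge0$ there is a constant $c_p$ with $\dim H_p(Q,Y)\le c_p\,d/e$.
\end{definition}

By \eqref{e:lhs}, it is enough to prove that $H_q(N,V)$ is small for $q\le m$. The long exact sequence in homology shows that if two terms of a short exact sequence are small, then so is the third. Hence an end term of an exact sequence of constant length is small whenever all the other terms are.

\subsection{The homology of the free subgroups}
Consider the $KQ_i$-modules
$$U_i=H_0(F_i,V_i),\qquad W_i=H_1(F_i,V_i),\qquad L_i=(KQ_i)^{d_i}.$$
The dimension of $U_i$ is the number of $F_i$-orbits in $G_i/A_i$, so
\begin{equation}\label{e:U}
\dim U_i=d_i/[F_i:F_i\cap A_i]\le d_i/e.
\end{equation}
As $F_i$ is free, $H_s(F_i,V_i)=0$ for $s\ge2$. The K\"unneth formula, which respects the action of $\prod_iQ_i$, therefore reads
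\begin{equation}\label{e:kunneth}
H_q(N,V)\cong\bigoplus_{|J|=q}\Big(\bigotimes_{i\in J}W_i\otimes\bigotimes_{i\notin J}U_i\Big),\qquad J\subseteq\{1,\dots,k\}.
\end{equation}

Fix $i$. A fixed finite $K(G_i,1)$, of dimension $t$ say, provides a finite free resolution $P_*$ of $K$ over $KG_i$. The complex of $KQ_i$-modules $D_*=(P_*\otimes V_i)_{F_i}$ computes $H_*(F_i,V_i)$. Now $KG_i\otimes V_i$ is a free $KG_i$-module of rank $d_i$, so each $D_s$ is a sum of a constant number of copies of $L_i$. Let $Z\subseteq D_1$ be the module of cycles. Since $D_*$ has no homology above degree $1$, we have exact sequences
\begin{gather}
0\to Z\to D_1\to D_0\to U_i\to0,\label{e:one}\\
0\to D_t\to\dots\to D_2\to Z\to W_i\to0.\label{e:two}
\end{gather}

\subsection{Tensor products are small}

\begin{lemma}\label{l:small}
Let $J\subseteq\{1,\dots,k\}$ with $|J|\le m$. Let $Y_i\in\{L_i,W_i\}$ for $i\in J$, and let $Y_i=U_i$ for $i\notin J$. Then $Y=Y_1\otimes\dots\otimes Y_k$ is small.
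\end{lemma}

\begin{proof}
We induct on the number of factors $W_i$, for all $J$ simultaneously.

If there are none, then $Y\cong K[Q_J]\otimes E$, where $Q_J=\prod_{i\in J}Q_i$ and $E$ is a sum of $\prod_{i\in J}d_i$ copies of $\bigotimes_{i\notin J}U_i$. Since $|J|<k$, at least one $U_i$ occurs, so $\dim E\le d/e$ by \eqref{e:U}. Since $|J|\le m$, the image of $Q$ in $Q_J$ has finite index, say $a$. Thus $Q_J$ is a union of $a$ orbits of $Q$, each with stabiliser $R=\ker(Q\to Q_J)$, and Shapiro's lemma gives
$$H_p(Q,Y)\cong H_p(R,E)^{a}.$$
The fixed group $R$ is polycyclic, so $\Z$ has a free $\Z R$-resolution of finite rank $r_p$ in each degree $p$. Therefore $\dim H_p(Q,Y)\le a\,r_p\dim E\le a\,r_p\,d/e$.

Now suppose that $Y_i=W_i$, and let $Y'$ be the tensor product of the other factors. By induction, $L_i\otimes Y'$ and $U_i\otimes Y'$ are small, and hence so is each $D_s\otimes Y'$. Tensoring \eqref{e:one} with $Y'$ shows that $Z\otimes Y'$ is small. Tensoring \eqref{e:two} with $Y'$ then shows that $W_i\otimes Y'\cong Y$ is small.
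\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
By \eqref{e:kunneth} and Lemma \ref{l:small}, $H_q(N,V)$ is small for $q\le m$, so \eqref{e:lhs} gives \eqref{e:main}. If the $G_i$ are residually finite, take any exhausting normal chains $(A_{i,n})_n$ in them. Then $B_n=G\cap\prod_iA_{i,n}$ defines an exhausting normal chain in $G$, and $[F_i:F_i\cap A_{i,n}]\to\infty$ because $F_i$ is infinite. \qed

\begin{remark}\label{r:trivial}
To see that one cannot simply allow $F_i=1$, let $G_1$ be free of rank $2$, let $G_2=\Z$, and let $G$ be the graph of an epimorphism $\phi\colon G_1\to G_2$. With $F_1=\ker\phi$, $F_2=1$ and $m=1$, all the other hypotheses, here and in \cite{BK}, are satisfied. But $G\cong G_1$, so $\dim H_1(B_n,K)/[G:B_n]\to1$ along every exhausting normal chain.

On the other hand, Theorem \ref{t:main} covers every case of \cite[Theorem F]{BK} in which $G$ meets each factor non-trivially. For if $F_i=1$, then $G\cap G_i$ is a non-trivial normal subgroup of the torsion-free nilpotent group $G_i$. It contains an infinite cyclic central subgroup, which can be used in place of $F_i$.
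\end{remark}

\section{The Proof of Theorem \ref{t:rf}}

Fix a field $K$. We call a $KG$-module \emph{generic} if $1-g$ acts bijectively on it for every $g\in G\smallsetminus\{1\}$; this property passes to subgroups of $G$. We first show that the homology of a residually free group with generic coefficients is concentrated in one degree, and then that such coefficients detect homology gradients.

\subsection{Homology with generic coefficients}

\begin{lemma}\label{l:generic}
Let $G$ be a group and $M$ a generic $KG$-module.
\begin{enumerate}
\item If $G$ has non-trivial centre, then $H_j(G,M)=0$ for all $j$.
\item If $G$ has a normal subgroup $N=N_1\times\dots\times N_k$ with every $N_i\ne1$, then $H_j(G,M)=0$ for $j<k$.
\item If $G\le\Lambda_1\times\dots\times\Lambda_k$ with every $\Lambda_i$ of finite height, then $H_j(G,M)=0$ for $j>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A central element $g\neq1$ acts trivially on $H_*(G,M)$. So the module automorphism $1-g$ induces the zero map on homology.

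(2) By the LHS spectral sequence it is enough to treat $G=N$. We induct on $k$, the case $k=0$ being vacuous. The group $N'=N_2\times\dots\times N_k$ commutes with $N_1$, so each $H_q(N_1,M)$ is a generic $KN'$-module. Moreover $H_0(N_1,M)=0$. Thus $H_p(N',H_q(N_1,M))$ vanishes if $p<k-1$ or $q=0$, and hence whenever $p+q<k$. Now apply the LHS spectral sequence for $N_1\triangleleft N$.

(3) We induct on $k$, the case $k=0$ being trivial, and then on the height of $\Lambda_k$. If $\Lambda_k$ is abelian, then either $G\cap\Lambda_k\ne1$ and (1) applies, or $G$ embeds in the product of the other $k-1$ factors. Either way we obtain the stronger conclusion that $H_j(G,M)=0$ for $j>k-1$.

Otherwise, let $G$ act through $\Lambda_k$ on the tree given by the definition of height. There is an exact sequence \cite[VII.9]{Br}
$$\bigoplus_vH_j(G_v,M)\to H_j(G,M)\to\bigoplus_\epsilon H_{j-1}(G_\epsilon,M),$$
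where $v$ and $\epsilon$ run over representatives of the orbits of vertices and edges. For $j>k$, the left-hand term vanishes by induction on height, and the right-hand term vanishes by the abelian case.
\end{proof}

\subsection{From generic coefficients to gradients}

\begin{lemma}\label{l:transfer}
Let $G$ be a torsion-free group of type $\FP_j$ such that $H_j(G,M)=0$ for every generic $KG$-module $M$. Then $\dim H_j(B_n,K)/[G:B_n]\to0$ for every exhausting normal chain $(B_n)$.
\end{lemma}

\begin{proof}
Let $V_n=K[G/B_n]$, let $d_n=[G:B_n]$ and let $h_n=\dim H_j(B_n,K)$. In the ring $\Pi=\prod_n\End_K(V_n)$, the sequences $(f_n)$ with $\rk f_n=o(d_n)$ form a two-sided ideal $I$. Let $G$ act on $\Pi$ and on $M=\Pi/I$ by left multiplication.

If $g\ne1$, then its order $\ell_n$ in $G/B_n$ tends to infinity. The kernel of $1-g$ on $V_n$ has dimension $d_n/\ell_n$, so $1-g$ differs from an automorphism of $V_n$ by a map of rank $d_n/\ell_n$. Thus $1-g$ is a unit of the ring $M$, and $M$ is generic.

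Take a free resolution $P_*$ of $K$ by right $KG$-modules that is finitely generated in degrees at most $j$. The complex $C^n_*=P_*\otimes_{KG}V_n$ computes $H_*(B_n,K)$, and $P_*\otimes_{KG}\End_K(V_n)=\Hom_K(V_n,C_*^n)$. So there is a chain map
$$P_*\otimes_{KG}\Pi\longrightarrow\prod_n\Hom_K(V_n,C^n_*),$$
and it is bijective in degrees at most $j$.

For each $n$, choose a linear map $z_n$ from $V_n$ to the cycles in $C_j^n$ such that the induced map $V_n\to H_j(B_n,K)$ has rank $\min(d_n,h_n)$. Then $z=(z_n)$ is a cycle in $P_j\otimes_{KG}\Pi$. Since $H_j(G,M)=0$, there is $y\in P_{j+1}\otimes_{KG}\Pi$ such that the finitely many coordinates of $z-\partial y$, in a basis of $P_j$, all lie in $I$. Writing $y_n\colon V_n\to C^n_{j+1}$ for the components of $y$, we get $\rk(z_n-\partial y_n)=o(d_n)$. But $z_n-\partial y_n$ and $z_n$ induce the same map to homology. Hence $\min(d_n,h_n)=o(d_n)$, which means that $h_n=o(d_n)$.
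\end{proof}

\noindent{\bf Proof of Theorem \ref{t:rf}.}
Embed $G$ in $\Lambda_1\times\dots\times\Lambda_k$ as in Lemma \ref{l:embed}. By parts (2) and (3) of Lemma \ref{l:generic}, $H_j(G,M)=0$ for all generic $M$ and all $j\ne k$. So Lemma \ref{l:transfer} gives
\begin{equation}\label{e:zero}
\limn\frac{\dim H_j(B_n,K)}{[G:B_n]}=0\quad\text{whenever $j\ne k$ and $G$ is of type $\FP_j$.}
\end{equation}
If $G$ is not of type $\FP_\infty$, then $m<k$ by Theorem \ref{t:bhms}, and (1) follows.

Suppose that $G$ is of type $\FP_\infty$. It has finite cohomological dimension by Theorem \ref{t:km}, so by \cite[IX.6]{Br},
$$\chi(G)=\frac{\chi(B_n)}{[G:B_n]}=\sum_{j=0}^{\operatorname{cd}G}(-1)^j\,\frac{\dim H_j(B_n,K)}{[G:B_n]}.$$
In view of \eqref{e:zero}, the limit in degree $k$ exists and equals $(-1)^k\chi(G)$. This proves (2) if $k=\rho$. Otherwise $G$ has non-trivial centre, and Lemmas \ref{l:generic}(1) and \ref{l:transfer} show that the limit is zero in every degree. Then $\chi(G)=0$, and (2) holds in this case too. \qed

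\begin{remark}
If $m\ge2$, then the group $G$ of Theorem \ref{t:main} is of type $\FP_m$, by the Virtual Surjection Theorem \cite[Theorem 1.3]{CS}. If one is prepared to quote that result, Lemmas \ref{l:generic}(2) and \ref{l:transfer} show that the limits in Theorem \ref{t:main} vanish along every exhausting normal chain in $G$.
\end{remark}

\end{document}
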